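\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\fq}{\mathbb{F}_q}
\newcommand{\G}{\mathbf{G}}
\newcommand{\tm}{\mathbf{T}(m,\mathbb{F}_q)}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\begin{document}

\title[Equations over semipattern groups: a short proof]{A short proof that equation solvability over semipattern groups is in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
F\"oldv\'ari proved that the solvability of an equation over a semipattern group can be decided in polynomial time. We give a short, self-contained proof that uses only matrix multiplication and Gaussian elimination. The algorithm substitutes group elements for the variables one at a time, and discards the partial substitutions that depend linearly on the others. The same proof works for every group of triangular matrices over a finite field. It therefore also yields the later theorem of F\"oldv\'ari and Horv\'ath on semidirect products of a $p$-group and an Abelian group.
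\end{abstract}

\maketitle

\section{Introduction}

An equation over a finite group can always be solved by trying every substitution, but there are exponentially many of them. We show that over triangular matrix groups elementary linear algebra prunes this search to polynomial size.

Fix a finite group $\G$. An \emph{expression} over $\G$ is a word whose letters are variables and elements of $\G$. Given two expressions, the \emph{equation solvability problem} is to decide if they agree under some substitution from $\G$, and the \emph{equivalence problem} is to decide if they agree under every substitution. The \emph{length} of the input is its number of letters.

Goldmann and Russell \cite{GR} showed that equation solvability is in P for nilpotent groups and NP-complete for nonsolvable groups. Horv\'ath \cite{H} gave polynomial time algorithms for certain semidirect products of Abelian groups, and asked about a group of order $54$ that these do not cover. F\"oldv\'ari \cite[Theorem~1.1]{F} answered this question with a polynomial time algorithm for all \emph{semipattern groups}. These are particular subgroups of the group $\tm$ of invertible upper triangular $m\times m$ matrices over the $q$-element field. Later F\"oldv\'ari and Horv\'ath \cite{FH} extended the result to all semidirect products $\mathbf{P}\rtimes\mathbf{A}$ of a finite $p$-group and a finite Abelian group. It does not extend to all solvable groups unless the Exponential Time Hypothesis fails \cite{IKKW}.

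We reprove F\"oldv\'ari's theorem in the following form. The running time obtained in \cite{F} is $O(n^{qm^3})$.

\begin{theo}\label{main}
Let $\G$ be a semipattern group in $\tm$, or any other subgroup of $\tm$. There is a deterministic algorithm that decides in $O(n^{qm^3/2})$ time whether an equation of length $n$ over $\G$ is solvable, and finds a solution if there is one.
\end{theo}

Since the subgroup is arbitrary, a standard triangularization argument gives the result of \cite{FH}, too.

\begin{cor}\label{cor}
Let $\G$ be a finite group whose commutator subgroup is a $p$-group, for instance $\G=\mathbf{P}\rtimes\mathbf{A}$ as above. Then the equation solvability and equivalence problems over $\G$ are in \textup{P}.
\end{cor}

Both earlier proofs begin by putting coordinates on the group. In \cite{F} each group variable is replaced by field variables, some ranging over $\fq$ and some over subgroups of $\fq^\times$. A closed formula for a product of triangular matrices turns the equation into a polynomial system, and a separate theorem of Horv\'ath \cite{H} decides systems with these special ranges. The coordinates have to vary independently, which is what the semipattern shape guarantees. In \cite{FH} the coordinates come from a specially constructed polycyclic presentation.

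In our proof the variables keep ranging over $\G$, and a matrix entry is treated as an arbitrary function $\G\to\fq$, given by its table. So we need no parametrization of the group, no closed formula, and no theorem on polynomial systems or on normal forms of polynomials. Their place is taken by one fact: a linear function that vanishes on some vectors vanishes on their span.

The individual ideas are not new. That an entry of a product of triangular matrices has only polynomially many terms is the key observation of \cite{F} as well. The product \eqref{test} below is a variant of the polynomial $\prod_i(1-f_i^{q-1})$ from the proof of the Chevalley--Warning theorem, a common tool in this area (see e.g.\ \cite{AGH}). Keeping only a basis at each step is the method of the polynomial identity test of Raz and Shpilka \cite{RS}, which Saxena \cite{S} applied to sums of products of univariate polynomials. It appears earlier in Tzeng's equivalence test for probabilistic automata \cite{T}. Lemma~\ref{prune} is a version of this method for functions on a finite set. Our contribution is to apply it directly to group-valued variables, which we have not seen done for this problem. None of the cited results is used in our proofs.

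Section~\ref{prelim} fixes the notation. Theorem~\ref{main} is proved in Section~\ref{proof}, and Corollary~\ref{cor} in Section~\ref{semidirect}.

\section{Preliminaries}\label{prelim}

\subsection{Semipattern groups}
We write $A_{i,j}$ for the entries of a matrix $A$, and $I=(\delta_{i,j})$ for the identity matrix. A \emph{pattern group} is a subgroup $\mathbf{N}$ of $\tm$ that consists of all unitriangular matrices vanishing at a prescribed set of positions above the diagonal. Given subgroups $\mathbf{S}_1,\dots,\mathbf{S}_m$ of $\fq^\times$, let $\mathbf{D}$ be the group of diagonal matrices with $i$th diagonal entry in $\mathbf{S}_i$ for each $i$. The groups $\mathbf{N}\mathbf{D}$ are the \emph{semipattern groups} of \cite{F}. We use only that they are subgroups of $\tm$. Constants in the $O$-notation may depend on $m$ and $q$.

\subsection{Split functions}
Call a function $\G^k\to\fq$ \emph{split} if it has the form
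\[
\varphi_1(x_1)\,\varphi_2(x_2)\cdots\varphi_k(x_k)
\]
with arbitrary functions $\varphi_t\colon\G\to\fq$. It is stored as the $k$ tables of values of $\varphi_1,\dots,\varphi_k$. Constants and functions of a single variable are split. A product of split functions is split, and its tables are the pointwise products of the tables of the factors.

\section{Equation solvability over semipattern groups}\label{proof}

We first describe the pruned search, then we apply it to an equation.

\begin{lem}\label{prune}
Let $f\colon\G^k\to\fq$ be given as a sum of $s\geq1$ split functions. In $O(ks^3)$ time one can find a point where $f$ is nonzero, or conclude that there is none.
\end{lem}

\begin{proof}
Write $f=\sum_{r=1}^s\varphi_{r,1}(x_1)\cdots\varphi_{r,k}(x_k)$. To a partial substitution $a=(a_1,\dots,a_t)\in\G^t$, where $0\leq t\leq k$, assign the vector
\[
v(a)=\bigl(\varphi_{r,1}(a_1)\cdots\varphi_{r,t}(a_t)\bigr)_{r=1}^{s}\in\fq^s .
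\]
Let $B_0$ consist of the empty tuple. For $t=1,\dots,k$ choose a subset $B_t\subseteq B_{t-1}\times\G$ whose vectors form a basis of the span of $v(B_{t-1}\times\G)$, one tuple for each basis vector. Finally, evaluate $f$ on $B_k$.

Call $a\in\G^t$ \emph{good} if $f(a,b)\neq0$ for some $b\in\G^{k-t}$. Suppose that $f$ is not identically zero, so that the empty tuple is good. If $B_{t-1}$ contains a good tuple, then $f(a,b)\neq0$ for some $a\in B_{t-1}\times\G$ and $b\in\G^{k-t}$. With this $b$ fixed, $f(a',b)$ is a linear function of $v(a')$ for $a'\in\G^t$. This linear function does not vanish at $v(a)$, so it cannot vanish on the whole basis $v(B_t)$. Thus $B_t$ contains a good tuple. By induction, $f$ is nonzero at some point of $B_k$.

As $|B_{t-1}|\leq s$, step $t$ handles at most $|\G|s$ tuples, each stored as its last entry and a pointer into $B_{t-1}$. The vector of each is obtained from that of its predecessor by $s$ multiplications, and Gaussian elimination selects $B_t$ in $O(s^3)$ time.
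\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
An equation $U=V$ has the same solutions as $UV^{|\G|-1}=I$. So, up to a constant factor in the length, the input is $F=I$, where $F=T_1\cdots T_n$ and each letter is an element of $\G$ or one of the variables $x_1,\dots,x_k$. We may assume $1\leq k\leq n$.

Regard the entries of $F$ as functions $\G^k\to\fq$. All matrices involved are upper triangular, so for $i\leq j$ the definition of matrix multiplication gives
\begin{equation}\label{entry}
F_{i,j}=\sum_{i=l_0\leq l_1\leq\dots\leq l_n=j}(T_1)_{l_0,l_1}(T_2)_{l_1,l_2}\cdots(T_n)_{l_{n-1},l_n}.
\end{equation}
Each factor depends on at most one variable, hence each summand is split. There are at most $n^{j-i}$ summands, because the sequence $l_0,\dots,l_n$ is determined by the positions at which it first exceeds $i,i+1,\dots,j-1$.

Now let
\begin{equation}\label{test}
f=\prod_{1\leq i\leq j\leq m}\ \prod_{c\in\fq\setminus\{\delta_{i,j}\}}(F_{i,j}-c).
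\end{equation}
A substitution makes $f$ nonzero exactly when $F_{i,j}=\delta_{i,j}$ for all $i\leq j$, that is, exactly when it solves $F=I$. Inserting \eqref{entry} into \eqref{test} and multiplying out writes $f$ as a sum of at most
\[
\prod_{i\leq j}(n^{j-i}+1)^{q-1}=O(n^d)
\]
split functions, where $d=(q-1)\sum_{i\leq j}(j-i)=(q-1)(m^3-m)/6$. Each of them is a product of $O(n)$ factors that depend on at most one variable, so its tables can be computed in $O(n)$ time. By Lemma~\ref{prune} we find a solution, or learn that none exists, in $O(n^{3d+1})$ time. Finally, $3d+1\leq qm^3/2$.
\end{proof}

\section{Equation solvability over semidirect products}\label{semidirect}

This section is not needed for semipattern groups. It recalls the standard argument, as in the Lie--Kolchin theorem, that the groups of Corollary~\ref{cor} are triangular.

\begin{proof}[Proof of Corollary~\ref{cor}]
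Let $K$ be the algebraic closure of $\mathbb{F}_p$, and let $\G$ act linearly on a finite dimensional $K$-space $W\neq0$. The orbit of a nonzero vector generates a finite additive group of order divisible by $p$. The commutator subgroup $\G'$ is a $p$-group, so the number of its fixed points in this additive group is divisible by $p$. One of them is $0$, hence $\G'$ also fixes a nonzero vector.

The subspace of all vectors fixed by $\G'$ is $\G$-invariant, since $\G'$ is normal. The elements of $\G$ commute on this subspace, so they have a common eigenvector $w$. Induction on the dimension, applied to $W/Kw$, gives a basis of $W$ in which $\G$ is upper triangular.

Take for $W$ the regular representation, which is faithful. The finitely many entries of the resulting matrices generate a finite subfield $\fq$ of $K$. Thus $\G$ embeds into $\mathbf{T}(|\G|,\fq)$, and Theorem~\ref{main} decides equation solvability. Two expressions $U$ and $V$ are equivalent if and only if none of the equations $U=gV$ with $1\neq g\in\G$ is solvable, so equivalence is in P as well.
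\end{proof}

\end{document}
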